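\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\HHH}{\mathcal H}
\newcommand{\CCC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Definition}{\smallbreak\noindent{\bf Definition: \ }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Virtual centers of the family $\lambda\tan z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Keen and Kotus that matches the pairs of hyperbolic components of the family $\lambda\tan z$ with the parameters for which the asymptotic values are prepoles. We prove both directions of the correspondence, that it is one to one, and that the components involved are bounded.
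\end{abstract}

\section{Introduction}

A basic problem about a family of holomorphic maps is to list its hyperbolic components. For quadratic polynomials the bounded components are listed by their centers, where the critical point is periodic. The maps $\lambda\tan z$ have no critical points, but Keen and Kotus \cite{KK} found a substitute. As the multiplier tends to zero in a component, the parameter tends to a boundary point, the {\em virtual center}. Their main theorem about the parameter plane says that each parameter whose asymptotic values are prepoles is the virtual center of a pair of components \cite[Theorem 8.12]{KK}. Conversely, all but three of the components arise in this way \cite[Propositions 8.6 and 8.11]{KK}.

These results have since been extended. Fagella and Keen \cite{FK} studied virtual centers in general slices of finite type maps. Chen and Keen \cite{CK} proved the existence of the components for generalized Nevanlinna functions, and their boundedness for $\lambda\tan^pz^q$. Astorg, Benini and Fagella \cite{ABF} proved existence in all natural families of finite type. That only one pair meets at a virtual center is a matter of transversality, which Chen, Jiang and Keen \cite{CJK1,CJK2} obtain from iterated lifts of holomorphic motions and the spectrum of a transfer operator.

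We return to the tangent family, where the hard steps can be replaced by three identities.
\begin{itemize}
\item Formula (\ref{eq:local}) expresses the return map near a virtual center in terms of $e^{2iz}$. It gives the component pair in a few lines, with no geometry of tracts and no distortion estimates. Read backwards along a cycle, it also gives the converse, with the exact order of the prepole.
\item The partial fraction expansion of the cotangent gives transversality.
\item Formula (\ref{eq:two}) describes cycles of period two and their multipliers explicitly. It gives boundedness without any bifurcation theory.
\end{itemize}
We use no result of the papers above, and we need neither J-stability nor the classification of Fatou components. The results of \cite{KK} on the dynamic plane are not revisited.

Several of the ideas are borrowed. Section 3 is the standard deformation of the multiplier, followed by a limiting argument of the kind found in \cite{KK,FK}. Trapping a disk inside the asymptotic tract is the method of \cite{ABF}. The integral inequality in Section 4.2 is Thurston's contraction principle, as used for quadratic maps by Tsujii \cite{Ts} and, in related forms, by Epstein and Levin; see \cite{MS} for a similar computation with exponential maps. Controlling how a periodic point winds around the asymptotic value, and fencing off components with those of periods one and two, both go back to \cite{KK}.

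Section 2 fixes the notation and states the theorem. In Section 3 we show that virtual centers exist. In Section 4 we find all components with a given finite virtual center, and in Section 5 we prove boundedness.

\section{Basics}

\subsection{The tangent family}

For $\lambda\neq0$ write $f=f_\lambda=\lambda\tan z$ and $v=i\lambda$, and let $f^n$ be the $n$-th iterate. Then
\begin{equation}\label{eq:basic}
f(z)=v\,\frac{1-e^{2iz}}{1+e^{2iz}},\qquad f'(z)=\frac{f(z)^2-v^2}{\lambda}.
\end{equation}
The map $f$ is odd and induces a conformal isomorphism from $\CC/\pi\ZZ$ onto $\Chat-\{\pm v\}$. It has no critical points, and its only singular values are the omitted values $\pm v$.

Set $a_n(\lambda)=f_\lambda^n(i\lambda)$ and, for $n\ge1$,
\[
\CCC_n=\{\lambda\ne0:\ a_n(\lambda)=\infty\}.
\]
This is the set of parameters for which $v$ is a prepole of order $n$. By induction, $\CCC_1\cup\dots\cup\CCC_{n-1}$ is closed and countable, and $a_n$ is meromorphic on its connected complement and finite near $0$. So $\CCC_n$, the set of poles of $a_n$, is countable.

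Besides Koenigs' linearization, we use three classical theorems.
\begin{itemize}
\item Fatou's theorem: every attracting cycle of a transcendental meromorphic function attracts a singular value \cite[Theorem 7]{Be}.
\item The measurable Riemann mapping theorem: if Beltrami coefficients $\mu_s$ with $\|\mu_s\|_\infty<1$ depend holomorphically on $s$, so do the quasiconformal homeomorphisms with these coefficients that fix three given points \cite{AB}.
\item The Julia--Wolff lemma: if $g$ is holomorphic with $\Re g>0$ in the right half plane, then $g(t)/t$ has a limit in $[0,\infty)$ as $t\to+\infty$ \cite[Chapter 1]{Ah}.
\end{itemize}

\subsection{Hyperbolic components}

Let $\HHH$ be the set of $\lambda$ for which $f_\lambda$ has an attracting cycle. By Fatou's theorem and symmetry, this cycle is unique up to sign. It is $\{0\}$ exactly when $0<|\lambda|<1$, and this punctured disk is a component of $\HHH$. From now on {\em component} means any other component of $\HHH$. Each lies in $|\lambda|\ge1$.

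If $z\neq0$ is an attracting periodic point, let $p\ge1$ be least such that $f^p(z)=\eps z$ for a sign $\eps$. We call $(p,\eps)$ the {\em type} of $\lambda$ and put
\[
m(\lambda)=\eps\,(f^p)'(z).
\]
For type $(p,+)$ there are two attracting cycles of period $p$, each with multiplier $m$. For type $(p,-)$ there is one, of period $2p$, with multiplier $m^2$. By the implicit function theorem, on each component the type is constant and $m$ is holomorphic, with $0<|m|<1$.

\Definition A point $\lambda^*\in\Chat$ is the {\em virtual center} of a component $\Omega$ if $\lambda\to\lambda^*$ whenever $\lambda\in\Omega$ and $m(\lambda)\to0$.

\smallbreak
Thus every internal ray $\arg m=\text{const}$ ends at $\lambda^*$, as in \cite{KK}. We shall prove the following.

\begin{thm}\label{thm:main}
Let $p\ge2$.
\begin{enumerate}
\item Every $\lambda^*\in\CCC_{p-1}$ is the virtual center of a component $\Omega_p$ of type $(p,+)$ and of a component $\Omega_p'$ of type $(p,-)$. In particular $\lambda^*\in\partial\Omega_p\cap\partial\Omega_p'$.
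\item No other component has virtual center $\lambda^*$.
\item Every component of type $(p,\pm)$ is bounded and has its virtual center in $\CCC_{p-1}$.
\end{enumerate}
There is exactly one component of each type $(1,\pm)$, and both have virtual center $\infty$.
\end{thm}

\section{Quasiconformal deformation of cycles}

Fix a component $\Omega$ of type $(p,\eps)$, where $p\ge 1$, and let $L=\{\Re s<0\}$.

\begin{lemma}\label{lem:qc}
There is a holomorphic map $\sigma$ of $L$ onto $\Omega$ with $m(\sigma(s))=e^s$. The points of an attracting cycle of $f_{\sigma(s)}$ are given by holomorphic functions $z_j(s)$, $j\in\ZZ$, with $z_{j+1}=f_{\sigma(s)}(z_j)$ and $z_{j+p}=\eps z_j$.
\end{lemma}

\begin{proof}
Take $\lambda_0\in\Omega$ and write $f=f_{\lambda_0}$ and $m(\lambda_0)=e^{s_0}$. Near an attracting periodic point $z_0$, choose a Koenigs coordinate $\zeta$ in which $\eps f^p$ is multiplication by $e^{s_0}$. For $s\in L$ put $\alpha=(s-s_0)/\Re s_0$, so that $\Re\alpha>-1$. The map $\zeta\mapsto\zeta|\zeta|^\alpha$ is quasiconformal, with Beltrami coefficient $\frac{\alpha}{\alpha+2}\,\zeta/\bar\zeta$, and conjugates multiplication by $e^{s_0}$ to multiplication by $e^s$.

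This coefficient is invariant under $\eps f^p$. Since $p$ is minimal, it extends to a coefficient $\mu_s$ on the basins of $\pm z_0$ that is invariant under $f$ and under $z\mapsto-z$. Put $\mu_s=0$ elsewhere. Being $f$-invariant, $\mu_s$ has period $\pi$. Let $h_s$ be the corresponding homeomorphism fixing $0,\pi,\infty$. It conjugates $z\mapsto -z$ and $z\mapsto z+\pi$ to affine maps, and by the normalization it commutes with both.

Hence $g=h_s\circ f\circ h_s^{-1}$ is an odd meromorphic function that fixes $0$ and induces an isomorphism of $\CC/\pi\ZZ$ onto a twice punctured sphere. So $g=M\circ\tan$ for an odd M\"obius map $M$ fixing $0$; that is, $g=\sigma(s)\tan$. Here $\sigma(s)=h_s(\lambda_0)/\tan h_s(\pi/4)$ is holomorphic and $\sigma(s_0)=\lambda_0$. The points $h_s(f^j(z_0))$ form an attracting cycle of $g$ with $m=e^s$, so $\sigma(L)\subset\Omega$.

Since $m\circ\sigma=\exp$, the map $\sigma$ is open and $m$ is locally injective on its image. If two such maps $\sigma$ share a value, the identity theorem shows that they differ by a translation of $s$. Their images are therefore open sets that are equal or disjoint and cover $\Omega$. So each image is $\Omega$.
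\end{proof}

For a continuous map $L\to\Chat$, the set of cluster values as $\Re s\to-\infty$ is a nested intersection of continua, and so is connected. {\em If this set is countable, the map has a limit.} We use this observation twice.

\begin{prop}\label{prop:center}
The component $\Omega$ has a virtual center, which lies in $\CCC_1\cup\dots\cup\CCC_{p-1}\cup\{\infty\}$.
\end{prop}

\begin{proof}
By the observation, it is enough to show that every finite cluster value $\lambda^*$ of $\sigma$ lies in $\CCC_1\cup\dots\cup\CCC_{p-1}$. By (\ref{eq:basic}),
\[
\eps m=\prod_{j=1}^{p}\frac{z_j^2-v^2}{\lambda}.
\]
So along a sequence with $\lambda\to\lambda^*$ and $m\to0$, some $z_j$ tends to $\pm i\lambda^*$. If $a_0(\lambda^*),\dots,a_{p-1}(\lambda^*)$ were all finite, the equation $f^p(z_j)=\eps z_j$ would give $a_p(\lambda^*)=\eps i\lambda^*$ in the limit. This is an omitted value.
\end{proof}

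\section{The parameter space: component pairs}

Throughout this section $q\ge2$ and $\lambda^*\in\CCC_{q-1}$. We write $w=a_{q-1}(\lambda)$, which has a pole at $\lambda^*$ of some order $d$.

The function
\[
G(\lambda,u)=1\Big/f_\lambda^{q-1}\Big(i\lambda\,\frac{1-u}{1+u}\Big)
\]
is holomorphic near $(\lambda^*,0)$, and $G(\lambda,0)=1/w$. Since $f$ has no critical points, $\partial_uG(\lambda^*,0)\ne0$. By (\ref{eq:basic}), for $\lambda$ near $\lambda^*$ and $\Im z$ large,
\begin{equation}\label{eq:local}
\frac1{f^q(z)}=\frac1w+e^{2iz}H(\lambda,e^{2iz}),
\end{equation}
where $H$ is holomorphic near $(\lambda^*,0)$ and $H(\lambda^*,0)\neq0$.

\subsection{Existence of the pair}

Choose a small disk $U$ about $\lambda^*$ in a coordinate $\xi$ for which $w=\xi^{-d}$. For each sign $\eps$ the set
\[
V^\eps=\{\lambda\in U-\{\lambda^*\}:\ \eps\Im w>|\Re w|\}
\]
consists of $d$ sectors with vertex $\lambda^*$.

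\begin{prop}\label{prop:trap}
If $U$ is small, every $\lambda\in V^\eps$ has type $(q,\eps)$, and $m(\lambda)\to0$ as $\lambda\to\lambda^*$ in $V^\eps$.
\end{prop}

\begin{proof}
On the disk $|z-\eps w|<1$ we have $\Im z>|w|/\sqrt2-1$, so (\ref{eq:local}) gives
\[
f^q(z)=\frac{w}{1+we^{2iz}H}=w+O\big(|w|^2e^{-|w|}\big).
\]
Thus $\eps f^q$ maps this disk into a concentric disk whose radius tends to $0$ as $\lambda\to\lambda^*$. It has a fixed point $z$ there, and by Cauchy's estimate its derivative at $z$ tends to $0$. The points $f(z),\dots,f^{q-1}(z)$ stay near the finite points $a_0(\lambda^*),\dots,a_{q-2}(\lambda^*)$, so none of them is $\pm z$.
\end{proof}

Each sector of $V^\eps$ is connected, so it lies in a component of type $(q,\eps)$. That component has a virtual center by Proposition~\ref{prop:center}, and letting $\lambda\to\lambda^*$ in the sector shows that it is $\lambda^*$. This proves part 1 of Theorem~\ref{thm:main}, which is Theorem 8.12 of \cite{KK}.

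\subsection{Transversality}

\begin{prop}\label{prop:simple}
The pole of $w$ is simple. Hence $V^+$ and $V^-$ are connected.
\end{prop}

\begin{proof}
Put $n=q-2$ and evaluate everything at $\lambda^*$. Then $a_n$ is a pole of $f$, and we must show that $a_n'\ne0$. For $j<n$ the point $a_j$ is neither a pole nor a zero of $f$, so $\sin2a_j\ne0$. Set
\[
b_j=\frac{\lambda a_j'}{a_j},\qquad c_0=1,\qquad c_{j+1}=c_j\,\frac{\sin 2a_j}{2a_j}.
\]
Logarithmic differentiation of $a_{j+1}=\lambda\tan a_j$ gives $c_{j+1}b_{j+1}=c_{j+1}+c_jb_j$ for $j<n$. As $b_0=1$, we get $c_nb_n=c_0+\dots+c_n$. Suppose this sum is zero. Then
\[
\phi(z)=\sum_{j=0}^n\frac{c_j}{z^2-a_j^2}
\]
is $O(z^{-4})$ at infinity and has only simple poles, so it is integrable over $\CC$. It has a pole at $a_0=v$, because $\pm v$ are omitted and so differ from $a_1,\dots,a_n$.

For $a\ne0$ the partial fraction expansion of the cotangent gives
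\[
\sum_{k\in\ZZ}\frac1{(z+k\pi)^2-a^2}=\frac{\cot(z-a)-\cot(z+a)}{2a}=\frac{\sin2a}{2a}\cdot\frac1{\sin^2z-\sin^2a}.
\]
This vanishes if $a$ is a pole of $f$. Otherwise, using $f^2-v^2=\lambda^2\sec^2z$, we have
\[
\frac1{\sin^2z-\sin^2a}=f'(z)^2\left(\frac1{f(z)^2-f(a)^2}-\frac1{f(z)^2-v^2}\right).
\]
Take $a=a_j$, multiply by $c_j$ and add. Since $c_1+\dots+c_n=-c_0$, the result is
\[
\sum_{k\in\ZZ}\phi(z+k\pi)=\phi(f(z))\,f'(z)^2 .
\]
Now $f$ maps the strip $0<\Re z<\pi$ injectively onto almost all of the sphere. Integrating over this strip,
\[
\int_\CC|\phi|=\int\Big|\sum_k\phi(z+k\pi)\Big|\le\int\sum_k|\phi(z+k\pi)|=\int_\CC|\phi|.
\]
Equality forces the rational function $\phi(z+\pi)/\phi(z)$ to be real on the strip. It is then constant, and equal to its value $1$ at infinity. But a nonconstant rational function is not periodic.
\end{proof}

\subsection{Uniqueness of the pair}

\begin{prop}\label{prop:unique}
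A component $\Omega$ with virtual center $\lambda^*$ meets $V^+$ or $V^-$.
\end{prop}

\begin{proof}
Let $\Omega$ have type $(p,\pm)$, take $\sigma$ and $z_j$ from Lemma~\ref{lem:qc}, and let $\Re s\to-\infty$.

First we find the limit of the cycle. A finite cluster value of $z_j$ must be a prepole of $f_{\lambda^*}$, since otherwise $(f^p_{\lambda^*})'$ would vanish there. The prepoles are countable, so every $z_j$ has a limit, and some of these limits are infinite. If $z_j\to\infty$, then $e^{2iz_j}=(v-z_{j+1})/(v+z_{j+1})$ has a limit. This limit is $0$ or $\infty$, for otherwise the continuous logarithm $2iz_j$ would converge. So $\Im z_j\to\pm\infty$ and $z_{j+1}\to\pm i\lambda^*$, and the next point to tend to infinity is $z_{j+q}$.

It follows that $p=rq$ for an integer $r$. After changing signs, the points that tend to infinity form a family $w_k$, $k\in\ZZ/r\ZZ$, with $\Im w_k\to+\infty$ and $f^q(w_k)=\eps_kw_{k+1}$ for fixed signs $\eps_k$. Formula (\ref{eq:local}) becomes
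\begin{equation}\label{eq:cycle}
\frac{\eps_k}{w_{k+1}}-\frac1w=e^{2iw_k}H,\qquad H\to H(\lambda^*,0)\ne0 .
\end{equation}

Next we find a point $w_k$ that rises quickly. Differentiating (\ref{eq:local}) shows that $|(f^q)'(w_k)|$ is comparable to $|w_{k+1}|^2e^{-2\Im w_k}$, so it eventually exceeds $e^{-2\Im w_k}$. The product of these $r$ derivatives has modulus $e^{\Re s}$. Hence $2\sum_k\Im w_k\ge|\Re s|$ for $\Re s$ sufficiently negative.

Now take $s=-t$ with $t\to+\infty$. Each $w_k$ has positive imaginary part on some left half plane, so by the Julia--Wolff lemma $w_k/t\to i\alpha_k$ with $0\le\alpha_k<\infty$. Since $\sum\alpha_k\ge1/2$, we may assume $\alpha_0>0$. Multiplying (\ref{eq:cycle}) for $k=0$ by $w_1=O(t)$ gives
\begin{equation}\label{eq:ratio}
w_1/w\to\eps_0 .
\end{equation}

Call a function of $t$ {\em vertical} if the ratio of its real part to its imaginary part tends to $0$. Thus $w_0$ is vertical. Suppose that $\Omega$ misses $V^+\cup V^-$. Then for large $t$ we have $|\Im w|\le|\Re w|$, and $\Re w$ has constant sign. If $w_{k+1}$ is vertical, the two terms on the left of (\ref{eq:cycle}) eventually lie in a fixed open half plane bounded by a line through $0$. So a continuous argument of the right side is bounded. This means that $\Re w_k$ is bounded, and so $w_k$ is vertical too. Going backwards around the cycle from $w_0$, we find that $w_1$ is vertical. By (\ref{eq:ratio}) so is $w$, a contradiction.
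\end{proof}

Since $V^+$ and $V^-$ are connected, the only components with virtual center $\lambda^*$ are the two that contain them. This proves part 2 of Theorem~\ref{thm:main}.

\section{The parameter space: bounded components}

\subsection{Fixed points}

A point $S/2\ne0$ is an attracting fixed point of $f_\lambda$ exactly when
\begin{equation}\label{eq:one}
\lambda=\frac S2\cot\frac S2\qquad\text{and}\qquad|\sin S|>|S|,
\end{equation}
because its multiplier is $S/\sin S$. For $S=x+iy$ the inequality reads $\sinh^2y-y^2>x^2-\sin^2x$. The two sides increase with $|y|$ and $|x|$ respectively, so the solutions form the region above a graph, together with its negative. As $\lambda$ is even in $S$, the parameters of type $(1,+)$ form a single component $\Omega_1$. Those of type $(1,-)$ form $\Omega_1'=-\Omega_1$. Both have virtual center $\infty$ by Proposition~\ref{prop:center}.

\subsection{Cycles of period two}

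Let $t\ge0$ and $c=(\sinh t)/t$, with $c=1$ at $t=0$. Suppose that $\sin S=-cS$ and $\Re S>0$, and put $z_\pm=(S\pm it)/2$. Then
\[
2\sin z_\pm\cos z_\mp=\sin S\pm i\sinh t=-2cz_\mp\neq0 .
\]
Therefore, for $\lambda=-(\cos z_+\cos z_-)/c$,
\begin{equation}\label{eq:two}
f_\lambda(z_\pm)=z_\mp,\qquad f_\lambda'(z_+)f_\lambda'(z_-)=\frac1{c^2}.
\end{equation}
If $t>0$, this $\lambda$ has type $(2,+)$ and $m=1/c^2$.

\begin{prop}\label{prop:bounded}
Every component $\Omega$ other than $\Omega_1$ and $\Omega_1'$ is bounded.
\end{prop}

\begin{proof}
Fix an odd $k>0$. For $y>0$, let $x=x(y)$ be the unique solution in $(k\pi,k\pi+\pi/2)$ of
\[
\frac{\tan x}{x}=\frac{\tanh y}{y}.
\]
It decreases continuously to $k\pi$ as $y\to\infty$. Then $S=x+iy$ satisfies $\sin S=-cS$ with $c=|\cos x|(\sinh y)/y$. This $c$ increases with $y$ from a value below $1$ to $\infty$, and equals $1$ at some $y_k$. For $y\ge y_k$, define $t\ge0$ by $(\sinh t)/t=c$.

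Formula (\ref{eq:two}) now gives an arc of parameters $\lambda=z_-\cot z_+$, $y\ge y_k$. As $y\to\infty$ we have $|\cos x|\to1$, and so $y-t\to0$. Hence $z_-\to k\pi/2$, $\cot z_+\to-i$ and $m\to0$. The part $y>y_k$ of the arc thus lies in a component with virtual center $-ik\pi/2$, and ends at that point.

At $y=y_k$ we have $t=0$, $|\sin S|=|S|$ and $\lambda=(S/2)\cot(S/2)$. Continue the arc by this last formula, moving $S$ horizontally to $iy_k$. By (\ref{eq:one}) the continuation lies in $\Omega_1$, and it ends on the positive real axis. We now have an arc joining the two axes. Since $|\cot z|\ge\tanh|\Im z|$, along all of it
\[
|\lambda|\ge\tfrac12\min(k\pi,y_k)\tanh(y_k/2).
\]
This bound tends to infinity with $k$, because $\cosh y_k\ge|\sin S|=|S|>k\pi$ at $y=y_k$.

Reflect the arc in both axes. We obtain a closed curve $\Gamma_k$ made of a path and its negative, so its winding number about $0$ is odd. The reflections preserve $\HHH$, $p$ and $|m|$. Hence $\Gamma_k$ lies in the union of the closures of $\Omega_1$, $\Omega_1'$ and components with virtual center $\pm ik\pi/2$.

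Pick $\lambda_0\in\Omega$. Choose $k$ so large that $\Gamma_k$ lies in $|\lambda|>|\lambda_0|$ and the virtual center of $\Omega$ is not $\pm ik\pi/2$. Then $\Gamma_k$ winds around $\lambda_0$ and misses the connected set $\Omega$. So $\Omega$ is bounded.
\end{proof}

Now let $\Omega$ have type $(p,\pm)$ with $p\ge2$. By Propositions~\ref{prop:bounded} and~\ref{prop:center}, its virtual center lies in some $\CCC_{q-1}$. By Propositions~\ref{prop:unique} and~\ref{prop:trap}, $q=p$. This proves part 3 and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The map $\sigma$ of Lemma~\ref{lem:qc} is a conformal isomorphism, so $m$ is a universal covering of the punctured disk, as stated in \cite{KK}. Indeed, if $\sigma$ were not injective, it would have a period $2\pi iN$. It would then be a holomorphic function of $e^{s/N}$ with a limit at $0$, and $\Omega$ would contain a punctured neighborhood of its virtual center. That would leave no room for the other member of the pair.
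\end{remark}

\end{document}
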